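\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propt}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\GL{\mathrm{GL}}\def\SO{\mathrm{SO}}\def\OO{\mathrm{O}}
\def\Sw{\operatorname{Sw}}\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}\def\ind{\operatorname{ind}}
\def\res{\operatorname{res}}\def\val{\operatorname{val}}
\def\gr{\operatorname{gr}}\def\disc{\operatorname{disc}}
\def\tr{\operatorname{tr}}\def\Re{\operatorname{Re}}
\def\W{\mathcal W}\def\cS{\mathcal S}\def\cF{\mathcal F}
\def\fa{\mathfrak a}\def\fP{\mathfrak P}\def\fp{\mathfrak p}\def\fo{\mathfrak o}
\def\bJ{\mathbf J}\def\K{\mathsf K}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
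\def\bs{\backslash}\def\wt{\widetilde}

\title[Twists of rank less than $n$]{The local converse theorem for quasi-split $\OO_{2n}$ and $\SO_{2n}$ with twists of rank less than $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local converse theorem for quasi-split $\OO_{2n}$ and $\SO_{2n}$ uses twists by $\GL_1,\dots,\GL_n$. We prove, for every discriminant, that the twists by $\GL_n$ can be omitted unless the lift to $\GL_{2n}$ belongs to one of three explicit families. Over any non-archimedean local field, these families consist exactly of the generic representations of $\GL_{2n}$ that twists of rank less than $n$ fail to determine. As applications, we find the optimal range of twists for each quasi-split $p$-adic $\SO_{2n}$, and we disprove a conjecture of Adrian and Stevens on self-dual supercuspidal representations.
\end{abstract}
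\maketitle

\section{Introduction}
Fix a non-archimedean local field $F$, of arbitrary residual characteristic $p$, and an integer $n\ge2$. Whenever orthogonal groups appear, $F$ has characteristic different from $2$ and $V$ is a quadratic space of dimension $2n$ with $\SO(V)$ quasi-split. Choose a generic character $\mu$ of a maximal unipotent subgroup $U_V$ of $\SO(V)$, an involution $\epsilon\in\OO(V)\smallsetminus\SO(V)$ preserving $(U_V,\mu)$, and an extension $\wt\mu$ of $\mu$ to $U_V\rtimes\langle\epsilon\rangle$.

Haan, Kim and Kwon \cite{HKK} proved that a $\wt\mu$-generic representation of $\OO(V)$ is determined by its central character and its $\gamma$-factors twisted by $\GL_1,\dots,\GL_n$. They deduced the same statement for $\SO(V)$, up to $\epsilon$. This paper asks for which representations the twists by $\GL_n$ are needed.

The answer is given in terms of the \emph{lift} of a generic representation. By this we mean the unique irreducible generic representation $\Pi$ of $\GL_{2n}(F)$ that has the same twisted $\gamma$-factors. If $\Pi$ is supercuspidal, it contains a simple character attached to a simple stratum $[\fa,\ell,0,\beta]$ in the sense of \cite{BK93}, and we put $E=F[\beta]$. In depth zero we put $E=F$.

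\begin{defn}
An irreducible generic representation $\Pi$ of $\GL_{2n}(F)$ is \emph{exceptional} in the following three cases.
\begin{enumerate}[label=(E\arabic*)]
\item The supercuspidal support of $\Pi$ consists of two representations $\rho_1,\rho_2$ of $\GL_n(F)$, and the Swan conductors $\Sw(\rho_1\times\tau)$ and $\Sw(\rho_2\times\tau)$ are equal for all supercuspidal $\tau$ of $\GL_i(F)$, $1\le i<n$.
\item $\Pi$ is supercuspidal and $[E:F]=n$.
\item $\Pi$ is supercuspidal, $[E:F]=2n$, and the elements $g(\beta)$, where $0\ne g\in F[X]$ and $\deg g<n$, do not generate $E^\times/(1+\fp_E)$.
\end{enumerate}
\end{defn}

Proposition~\ref{E3} makes (E3) explicit. It can hold only if the last step in the approximation of $\beta$ has degree $2$ or residue degree $2$. For example, a supercuspidal $\Pi$ is not exceptional if it has depth zero, if its depth is not in $\frac1n\ZZ$, or if $\beta$ is minimal and $E/F$ is unramified of degree $2n$.

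\begin{thm}[Local Converse Theorem for $\OO_{2n}$ and $\SO_{2n}$]\label{main}
If $F$ has positive characteristic, assume the working hypothesis of \cite{HKK}. Let $\pi_1,\pi_2$ be irreducible $\wt\mu$-generic representations of $\OO(V)$ (resp.\ $\mu$-generic representations of $\SO(V)$) with equal central characters. Suppose that the lift of $\pi_1$ is not exceptional and that
\[\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)\]
for all irreducible supercuspidal $\tau$ of $\GL_i(F)$ with $1\le i\le n-1$. Then $\pi_1\simeq\pi_2$ (resp.\ $\pi_1\simeq\pi_2$ or $\pi_1\simeq\pi_2^\epsilon$).
\end{thm}

We prove unconditionally that the $\gamma$-factors then agree in every rank. The working hypothesis is used only to quote \cite{HKK} afterwards.

For irreducible generic representations $\Pi,\Pi'$ of $\GL_{2n}(F)$, write $\Pi\sim\Pi'$ if their $\gamma$-factors agree for all supercuspidal twists of rank at most $n-1$. Theorem~\ref{main} comes from the following classification, which has no restriction on $F$.

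\begin{thm}\label{GL}
Let $\Pi$ be an irreducible generic representation of $\GL_{2n}(F)$. There is an irreducible generic $\Pi'\not\simeq\Pi$ with $\Pi'\sim\Pi$ if and only if $\Pi$ is exceptional.
\end{thm}

Let us place these results among earlier ones. For $\GL_N$, twists of rank at most $\lfloor N/2\rfloor$ suffice, by Chai \cite{C19} and Jacquet--Liu \cite{JL18}. The bound is sharp for $p>N$ by \cite{ALST18,A23}. For $\SO_{2n}$, the bound $n$ was also obtained by Hazeltine--Liu \cite{HL} in the split case and by Hazeltine \cite{Ha25} in the non-split case.

The closest work is that of Adrian and Stevens \cite{AS25}, on split groups in characteristic zero with $p>n$. They show that the bound $n$ is optimal for generic representations of split $\SO_{2n}$. For supercuspidal ones, they show that it is optimal when $n$ is even and drops to $n-1$ when $n$ is odd. Polynomials in $\beta$ already occur in the tame $\gamma$-factor computations of \cite{A23,AS25}. Converse theorems for particular families of supercuspidal representations of small depth are proved by Luo--Stevens \cite{LS25} and Adrian--Horzepa--Luo \cite{AHL26}.

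Our first application concerns optimality. Say that a $\mu$-generic $\pi$ of $\SO(V)$ is \emph{determined in rank $k$} if $\pi$ and $\pi^\epsilon$ are the only $\mu$-generic irreducible representations with its central character and its $\gamma$-factors for twists of rank at most $k$.

\begin{thm}\label{opt}
Suppose that $F$ has characteristic zero. Let $\pi$ be an irreducible $\mu$-generic representation of $\SO(V)$ with lift $\Pi$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi$ is not supercuspidal, then it is determined in rank $n-1$ if and only if $\Pi$ is not exceptional. This is always the case when $V$ is not split.
\item The same equivalence holds if $\pi$ is supercuspidal and $np$ is odd. In that case $\Pi$ is exceptional exactly when it is supercuspidal and its depth has denominator $n$ in lowest terms.
\item The least $k$ such that every $\pi$ is determined in rank $k$ is $n-1$ if $\disc(V)$ has odd valuation, and $n$ otherwise.
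\end{enumerate}
\end{thm}

Adrian and Stevens conjectured \cite[Conjecture 1.4]{AS25} that, for $n$ odd and $p>n$, self-dual supercuspidal representations $\Pi\sim\Pi'$ of the same parity are isomorphic. Our second application shows that this fails for all such $n\ge3$ and $p$.

\begin{thm}\label{AS}
Let $F$ have characteristic zero and let $np$ be odd. For each parity, orthogonal or symplectic, $\GL_{2n}(F)$ has non-isomorphic self-dual supercuspidal representations $\Pi\sim\Pi'$ of that parity.
\end{thm}

\begin{rem}
One case of the converse to Theorem~\ref{main} is left open. If $np$ is even and $\pi$ is supercuspidal with exceptional lift, Theorem~\ref{GL} provides a partner $\Pi'$. We do not decide in general whether $\Pi'$ can be taken to be a lift from $\SO(V)$.
\end{rem}

Section~\ref{prelim} collects known facts. Section~\ref{kir} compares Kirillov models for all mirabolic subgroups at once. For one fixed mirabolic subgroup, this is the usual starting point of converse theorems \cite{Ch06,JNS15,JL18}. Sections~\ref{two}, \ref{nonmax} and \ref{max} lead to (E1), (E2) and (E3) respectively. The main theorems are assembled in Section~\ref{proof}, and the applications are in Section~\ref{appl}. Two auxiliary results are proved in the appendices.

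\subsection{Notations}
\begin{itemize}
\item $\fo_F,\fp_F,\varpi,\FF_q$ : the integers, maximal ideal, a uniformizer and the residue field of $F$
\item $\psi$ : a character of $F$ trivial on $\fp_F$ but not on $\fo_F$; it is omitted from $\gamma$-factors
\item $\nu$ : the character $|\det|_F$ of any general linear group
\item $\omega_\Pi$, $\Pi^\vee$ : the central character and the contragredient of $\Pi$
\item $e_1,\dots,e_N$ : the standard column vectors of $F^N$; $L_k$ is the span of $e_1,\dots,e_k$
\item $U=U_N$ : the upper unipotent subgroup of $\GL_N(F)$, with $\psi(u)=\psi(\sum u_{i,i+1})$
\item $P=P_N$, $P'$ : the stabilizers of the row ${}^te_N$ and of the column $e_1$
\item $\W(\Pi)$, $\overline\W(\Pi)$ : the Whittaker models of $\Pi$ for $\psi$ and for $\psi^{-1}$
\end{itemize}
Generic and supercuspidal representations are irreducible unless stated otherwise. A representation of $\GL_k(F)$ has \emph{rank} $k$, and its \emph{support} is its supercuspidal support.

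\section{Preliminaries}\label{prelim}
\subsection{$\gamma$-factors}
A generic representation of $\GL_N(F)$ is determined by its support, and every support occurs. Hence generic representations correspond to semisimple $N$-dimensional representations of the Weil group $W_F$, which we call their parameters. The $\gamma$-factor of a pair is multiplicative in both supports and equals that of the tensor product of the parameters. For generic $\rho,\tau$ of ranks $a,b$, put $\varsigma(\rho,\tau)=\Sw(\rho\times\tau^\vee)/ab$.

\begin{propt}\label{gam}
Let $\rho,\rho',\tau$ be supercuspidal.
\begin{enumerate}[label=(\roman*)]
\item \cite{JPSS83} The function $\gamma(s,\rho\times\tau^\vee)$ has a simple zero where $\rho\simeq\tau\nu^{-s}$, a simple pole where $\rho\simeq\tau\nu^{1-s}$, and no other zeros or poles. If $\rho$ is not an unramified twist of $\tau$, it is a constant times $q^{-s\Sw(\rho\times\tau^\vee)}$.
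\item \cite[Corollary 2.7]{JNS15}, \cite{C19,JL18} Twists of rank $1$ determine the central character of a generic representation of rank $N$. For $N\ge2$, twists of rank at most $\lfloor N/2\rfloor$ determine the representation.
\item (Heiermann; see \cite[\S3.1]{BH17}) We have $\varsigma(\rho,\rho')\le\max\{\varsigma(\rho,\tau),\varsigma(\rho',\tau)\}$. Also $\varsigma(\rho,\tau)\ge\varsigma(\tau,\tau)$, with equality exactly when the parameters of $\rho$ and $\tau$ share a constituent on wild inertia.
\item The number $\varsigma(\rho,\tau)$ is at most the larger of the depths of $\rho$ and $\tau$, with equality if the depths differ.
\end{enumerate}
\end{propt}

By (ii), $\Pi\sim\Pi'$ implies $\omega_\Pi=\omega_{\Pi'}$, so the relation $\sim$ is independent of $\psi$. Given $\Pi\sim\Pi'$, let $m(\rho)$ be the multiplicity of $\rho$ in the support of $\Pi'$ minus its multiplicity in that of $\Pi$.

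\begin{lem}\label{small}
Suppose that $\Pi\sim\Pi'$ and $\Pi\not\simeq\Pi'$. Then the two supports are disjoint. Each consists of one representation of rank $2n$ or of two of rank $n$.
\end{lem}
\begin{proof}
If the supports had a common member, we could cancel it and apply Property~\ref{gam}(ii) in rank at most $2n-1$, obtaining $\Pi\simeq\Pi'$. For supercuspidal $\tau$ of rank less than $n$, Property~\ref{gam}(i) gives $m(\tau\nu^{-s})=m(\tau\nu^{1-s})$ for all $s$. Both sides vanish for large $s$, so $m(\tau)=0$. By disjointness, $\tau$ is in neither support.
\end{proof}

\subsection{Lifts}\label{lifts}
The lift of a generic representation of $\SO(V)$ exists by \cite{CKPSS04,CPSS11} in characteristic zero and by \cite{Lo09,Ca22} in odd characteristic. The $\gamma$-factors and the lift of a representation of $\OO(V)$ are those of a constituent of its restriction to $\SO(V)$, as in \cite{HKK}.

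Two more facts, both in characteristic zero, are used only in Section~\ref{appl}. Let $\chi_V$ be the quadratic character attached to $\disc(V)$. First, the parameters of the lifts of $\mu$-generic supercuspidal representations are exactly the multiplicity-free sums of irreducible orthogonal representations, of total dimension $2n$ and determinant $\chi_V$ \cite{JiS12,Ar13}. Second, the central character of such a representation is determined by its $\gamma$-factors of rank $1$, through the root number formula of \cite{La04} and \cite[Theorem 1]{LR05}.

\section{Kirillov models and $\gamma$-factors}\label{kir}
Let $G=\GL_N(F)$, and let $\Pi,\Xi$ be generic representations of $G$. For a non-zero column $v$ and a non-zero row $w$, put
\[G_v=\{g:gv=e_1\},\qquad G^w=\{g:{}^te_Ng=w\}.\]
These are cosets of $P'$ and $P$. Let $\W_v(\Pi)$ and $\W^w(\Pi)$ consist of the Whittaker functions whose restriction to $G_v$, respectively $G^w$, has compact support modulo $U$.

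By \cite{BZ76,BZ77,JS83}, restriction to $G_v$ is injective on $\W(\Pi)$, and its image contains all the smooth $(U,\psi)$-equivariant functions with compact support modulo $U$. The $P'$-module $\ind_U^{P'}\psi$ is irreducible, and $\Hom_{P'}(\ind_U^{P'}\psi,\Pi)$ is a line. If $\Pi$ is supercuspidal, then $\W_v(\Pi)=\W(\Pi)$. We may therefore define
\[T_v:\W_v(\Pi)\to\W_v(\Xi)\qquad\text{by}\qquad (T_vW)|_{G_v}=W|_{G_v}.\]
We call this the operator of the pair $(\Pi,\Xi)$, and define $T^w$ in the same way. With $G$ acting by right translation, we have
\begin{equation}\label{equiv}
T_{gv}=gT_vg^{-1},\qquad T_{av}=(\omega_\Xi\omega_\Pi^{-1})(a)\,T_v\quad(a\in F^\times).
\end{equation}
In particular $v\mapsto T_vW$ is locally constant on the open set where it is defined.

For $W\in\W_v(\Xi)$ and $W''\in\overline\W(\Xi^\vee)$, we have
\begin{equation}\label{pair}
\int_{U\bs G_v}WW''=c\,\langle W,W''\rangle,
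\end{equation}
where $\langle\,,\rangle$ is the invariant pairing and $c\neq0$ is independent of $v$. Indeed, for $v=e_1$ both sides define non-zero $P'$-maps $\Xi^\vee\to\Ind_U^{P'}\psi^{-1}$, and such a map is unique up to a scalar. The general case follows by translation. The same holds for $G^w$. We also use
\begin{equation}\label{meas}
\int_{U\bs G}\cF\nu^{-1}=\int dv\int_{U\bs G_v}\cF,\qquad \int_{U\bs G}\cF\nu=\int dw\int_{U\bs G^w}\cF,
\end{equation}
and the functional equation of \cite[Theorem 2.7]{JPSS83}, in the form
\begin{equation}\label{FE}
\int_{U\bs G}(WW''\nu^{s-1})(g)\,\widehat\Phi(g^{-1}e_1)\,dg=\pm\gamma(s,\Pi\times\Xi^\vee)\int_{U\bs G}(WW''\nu^s)(g)\,\Phi({}^te_Ng)\,dg .
\end{equation}
Here $W\in\W(\Pi)$, $\Phi$ is a Schwartz function, and the sign depends only on $\Xi$.

Now let $1\le k<N$. Put $\cS_k=\ind_{U_k}^{\GL_k(F)}\psi$ and
\[(\res_kW)(g)=W(\operatorname{diag}(g,1_{N-k}))\,\nu(g)^{-(N-k)/2}.\]
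For $u\in L_k$, let $m_u$ be multiplication by $g\mapsto\psi({}^te_kgu)$. Together with the translations, these operators make $\cS_k$ an irreducible $P_{k+1}$-module.

Let $\xi$ be an element of $\cS_k$ or a function of the form $\res_kW$. On each level set of $\nu$ it has compact support modulo $U_k$. For generic $\tau$ of rank $k$ and $W_\tau\in\overline\W(\tau)$, the integral $\Psi(s,\xi,W_\tau)=\int\xi W_\tau\nu^s$ over $U_k\bs\GL_k(F)$ is a formal Laurent series in $q^{-s}$. These series determine $\xi$ \cite[Lemma 3.2]{JS85}. We refer to this fact, and to its version with a fixed central character, as \emph{completeness}.

Given rational functions $z(s,\tau)$ of $q^{-s}$, we write $z\cdot\xi$ for the function whose series are $z(s,\tau)\Psi(s,\xi,W_\tau)$, when it exists. Put $t_u(z)\xi=m_u(z\cdot m_u^{-1}\xi)$.

\begin{lem}\label{symbol}
Let $v=e_{k+1}+u$ with $u\in L_k$, and let $W\in\W_v(\Pi)$. Then
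\[\res_kT_vW=t_u(z)\res_kW,\qquad\text{where}\quad z(s,\tau)=\frac{\gamma(s,\Pi\times\tau)}{\gamma(s,\Xi\times\tau)}.\]
\end{lem}
\begin{proof}
Let $u=0$. By the functional equation for $\GL_N\times\GL_k$ \cite[Theorem 2.7]{JPSS83}, the product $\omega_\tau(-1)^{N-1}\gamma(s,\Pi\times\tau)\Psi(s,\res_kW,W_\tau)$ is an integral of values $W(w_N{}^tp^{-1}\operatorname{diag}(1_k,w_{N-k}))$ with $p\in P$. Here $w_j$ is the antidiagonal permutation matrix. These points lie in $G_{e_{k+1}}$, so the integral is the same for $W$ and for $T_vW$. For general $u$, apply \eqref{equiv} to the unipotent matrix that sends $e_{k+1}$ to $v$ and fixes the other $e_i$. It acts on $\res_kW$ by $m_u$.
\end{proof}

The multiples of $e_n+L_{n-1}$ are dense in $L_n$. So for supercuspidal $\Pi$ of rank $2n$, the operators of a pair $\Pi\sim\Pi'$ satisfy
\begin{equation}\label{const}
(T_vW)(1)=W(1)\qquad\text{for all }0\ne v\in L_n .
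\end{equation}

\section{Representations with two supercuspidal blocks}\label{two}
Let $N=2n$, $L=L_n$ and $\cS=\cS_{n-1}$. Let $L^\perp$ be the space of rows that kill $L$. Put
\[\W^\flat(\Pi)=\bigcap_{0\ne v\in L}\W_v(\Pi)\ \cap\bigcap_{0\ne w\in L^\perp}\W^w(\Pi).\]
This space is stable under $U$. The next lemma is proved in Appendix~\ref{appA}.

\begin{lem}\label{flat}
If the support of $\Pi$ has no member of rank less than $n$, then $\res_{n-1}\W^\flat(\Pi)\supset\cS$.
\end{lem}

For such a $\Pi$, let $\Xi$ be any generic representation with $\omega_\Xi=\omega_\Pi$. Take $T_v$ for the pair $(\Pi\nu^{1/2},\Xi)$ and $T^w$ for the pair $(\Pi\nu^{-1/2},\Xi)$. Both are homogeneous of degree $-n$. So for $W\in\W^\flat(\Pi)$ we can form
\[AW=\int_{\PP(L)}T_v(W\nu^{1/2})\,dv,\qquad A^*W=\int_{\PP(L^\perp)}T^w(W\nu^{-1/2})\,dw .\]
These maps commute with $U$. By uniqueness of Whittaker functionals and exactness of twisted coinvariants, there are scalars $I(\Pi,\Xi)$ and $I^*(\Pi,\Xi)$ with $(AW)(1)=I\,W(1)$ and $(A^*W)(1)=I^*W(1)$. Lemmas~\ref{symbol} and \ref{flat} give, for all $\xi\in\cS$,
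\begin{equation}\label{I}
I(\Pi,\Xi)\,\xi(1)=\int_{L_{n-1}}(t_u(z)\xi)(1)\,du,\qquad z=\frac{\gamma(s+\frac12,\Pi\times\tau)}{\gamma(s,\Xi\times\tau)} .
\end{equation}

\begin{prop}\label{key}
Let $\Pi\sim\Pi'$ be non-isomorphic, and let $\Xi$ be as above. Suppose that $I(\Pi,\Xi)\ne0$, and that the $L$-factors of $\Pi\times\Xi^\vee$, $\Pi'\times\Xi^\vee$ and their duals are regular at $\frac12$. Then
\[\gamma(\tfrac12,\Pi\times\Xi^\vee)=\gamma(\tfrac12,\Pi'\times\Xi^\vee).\]
\end{prop}
\begin{proof}
By \eqref{I}, $I(\Pi,\Xi)=I(\Pi',\Xi)$. The involution $g\mapsto w_N{}^tg^{-1}w_N$ turns $I^*(\Pi,\Xi)$ into $I(\Pi^\vee,\Xi^\vee)$, formed with $\psi^{-1}$. Since $\Pi^\vee\sim\Pi'^\vee$, we also get $I^*(\Pi,\Xi)=I^*(\Pi',\Xi)$. It is therefore enough to prove that
\[I(\Pi,\Xi)=c_\Xi\,\gamma(\tfrac12,\Pi\times\Xi^\vee)\,I^*(\Pi,\Xi)\]
with $c_\Xi$ independent of $\Pi$.

Take $W\in\W^\flat(\Pi)$. At $s=\frac12$, the two integrals in \eqref{FE} are distributions in $\widehat\Phi$ and in $\Phi$. Each is homogeneous and invariant under an open subgroup of $G$. Hence they are given by functions $h$ and $h^*$ that are locally constant away from $0$ and homogeneous of degree $-n$. (The Dirac measure at $0$ has a different degree.) By \eqref{pair} and \eqref{meas}, up to non-zero constants depending only on $\Xi$,
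\[h(v)=\langle T_v(W\nu^{1/2}),W''\rangle\quad(v\in L),\qquad h^*(w)=\langle T^w(W\nu^{-1/2}),W''\rangle\quad(w\in L^\perp).\]
By \eqref{FE}, $h$ is $\pm\gamma(\frac12,\Pi\times\Xi^\vee)$ times the Fourier transform of $h^*$.

Write $h^*(w)=\int\Phi_0(aw)|a|^nd^\times a$ with $\Phi_0$ a Schwartz function. Its Fourier transform is $\int\widehat\Phi_0(av)|a|^nd^\times a$, and $\int_L\widehat\Phi_0=\int_{L^\perp}\Phi_0$. Thus $\int_{\PP(L)}h=\pm\gamma(\frac12,\Pi\times\Xi^\vee)\int_{\PP(L^\perp)}h^*$. Since $W''$ is arbitrary, $AW=c_\Xi\gamma(\frac12,\Pi\times\Xi^\vee)A^*W$. Now evaluate at $1$.
\end{proof}

\begin{thm}\label{thmE1}
Let $\Pi$ have support $\{\rho_1,\rho_2\}$, with both members of rank $n$. There is $\Pi'\not\simeq\Pi$ with $\Pi'\sim\Pi$ if and only if {\rm(E1)} holds.
\end{thm}
\begin{proof}
For generic $\tau$ of rank less than $n$, put $b(\tau)=\Sw(\rho_1\times\tau)-\Sw(\rho_2\times\tau)$. This is additive in the support of $\tau$. By Property~\ref{gam}(iv), it takes finitely many values and vanishes on highly ramified characters. Let $\Pi_y$ be the generic representation with support $\{\rho_1\nu^y,\rho_2\nu^{-y}\}$. Then
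\begin{equation}\label{def}
\gamma(s,\Pi\times\tau)/\gamma(s,\Pi_y\times\tau)=q^{y\,b(\tau)} .
\end{equation}
Under (E1), this gives $\Pi_y\sim\Pi$ for all $y$. Conversely, suppose that $\Pi'$ exists. It suffices to show that $b$ vanishes in rank $n-1$.

\emph{Step 1.} Let $\sigma\not\simeq\rho_1,\rho_2$ be generic of rank $n$ with $\omega_\sigma=\omega_{\rho_2}$. Let $\Xi_x$ be parabolically induced from $\rho_1\nu^x\otimes\sigma\nu^{-x}$. We claim that $I(\Pi,\Xi_x)=0$ for $x$ outside a discrete set.

Put $M(x)=m(\rho_1\nu^x)-m(\sigma\nu^{-x})$, the last term being zero if $\sigma$ is not supercuspidal. By Property~\ref{gam}(i), the function
\[x\longmapsto\gamma(\tfrac12,\Pi'\times\Xi_x^\vee)/\gamma(\tfrac12,\Pi\times\Xi_x^\vee)\]
has order $M(x-\frac12)-M(x+\frac12)$ at $x$. Lemma~\ref{small} gives $m(\rho_1)<0\le m(\sigma)$. So $M(0)<0$, whereas $M(x)=0$ for large $x$. The function is therefore not constant. For $x$ outside a discrete set, $\Xi_x$ is irreducible and the $L$-factors in Proposition~\ref{key} are regular. The claim follows.

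\emph{Step 2.} We now descend to $\GL_n$. For $\Xi=\Xi_x$, the function $z$ in \eqref{I} is
\[q^{(x-1/2)b(\tau)}z_\sigma(s-x,\tau),\qquad\text{where}\quad z_\sigma(s,\tau)=\frac{\gamma(s,\rho_2\nu\times\tau)}{\gamma(s,\sigma\times\tau)} .\]
Shifting $s$ by $x$ conjugates $t_u$ by multiplication by a power of $\nu$, which does not affect values at $1$. So we may drop the shift.

For $\xi\in\cS$, $j\in\ZZ$ and $v=e_n+u$, put $\xi_j(v)=t_u(1_{b=j})\xi$. This lies in $\cS$, because $1_{b=j}$ acts as the projection onto a sum of Bernstein components. By \eqref{def} and Lemmas~\ref{symbol} and \ref{flat}, the sum $\sum_jq^{yj}\xi_j(v)$ equals $\res_{n-1}T_vW$ for the pair $(\Pi,\Pi_y)$ and a fixed $W\in\W^\flat(\Pi)$. Varying $y$, we see that each $\xi_j$ extends to a locally constant function on $\PP(L)$.

Identify $\cS$ with $\W(\rho_2\nu)$ through $\res_{n-1}$ for $\GL_n$. Let $T_v^\sigma$, for $0\neq v\in L$, be the operators of the pair $(\rho_2\nu,\sigma)$, and put
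\[B_j\xi=\int_{\PP(L)}T^\sigma_v\xi_j(v)\,dv\in\W(\sigma).\]
Step 1, \eqref{I} and Lemma~\ref{symbol} give $\sum_jq^{(x-1/2)j}(B_j\xi)(1)=0$ for $x$ outside a discrete set. Hence $(B_j\xi)(1)=0$ for all $j$ and $\xi$. For $p\in P_n$ we have $(p\xi)_j(pv)=p\,\xi_j(v)$, so $B_j$ commutes with $P_n$ up to a character. Thus $B_j\xi$ vanishes on $P_n$, and so $B_j\xi=0$.

\emph{Step 3.} Define a function on $\GL_n(F)$ by $\cF(g)=\xi_j(g^{-1}e_1)(g)$. It is smooth and $(U_n,\psi)$-equivariant, it has the central character of $\rho_2\nu$, and its support is compact modulo $F^\times U_n$. By \eqref{pair} and \eqref{meas}, the equality $B_j\xi=0$ says that $\cF\nu^{-1}$ is orthogonal to $\overline\W(\sigma^\vee)$. This holds for all $\sigma\not\simeq\rho_1,\rho_2$ with central character $\omega_{\rho_2}$.

Once the central character is fixed, supercuspidal representations split off as direct summands. So completeness gives $\cF=W_2+W_1$ with $W_i\in\W(\rho_i\nu)$. Here we take $W_1=0$ unless $\rho_1\not\simeq\rho_2$ and $\omega_{\rho_1}=\omega_{\rho_2}$. The maps $\xi\mapsto\res_{n-1}W_i$ commute with $P_n$, so they are scalars $c_i$.

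Restricting $\cF$ to $G_{e_n}$ gives $\xi_j(e_n)=W_2+T_{e_n}W_1$, where $T_{e_n}$ belongs to the pair $(\rho_1\nu,\rho_2\nu)$. Since $\xi$ is arbitrary, Lemma~\ref{symbol} yields
\[1_{b=j}(\tau)=c_2+c_1\frac{\gamma(s+1,\rho_1\times\tau)}{\gamma(s+1,\rho_2\times\tau)}\]
for all generic $\tau$ of rank $n-1$. The last quotient is a non-zero multiple of $q^{-sb(\tau)}$. If $b(\tau)\ne0$ for some $\tau$, then $c_1=0$, and so $1_{b=j}$ is constant. For $j=0$ this is absurd.
\end{proof}

\section{Supercuspidal representations with $[E:F]<2n$}\label{nonmax}
We begin with depth zero, where the argument rests on the following inequality.

\begin{lem}\label{poisson}
Let $L_k\subset L_{k+1}\subset\FF_q^{2k}$ be subspaces of dimensions $k$ and $k+1$. Let $h$ be a function on $\FF_q^{2k}$ and put $\widehat h(w)=\sum_vh(v)\psi(wv)$. Suppose that $h(0)=\widehat h(0)=0$, that $|\widehat h|\le q^k$, and that $h=1$ on $L_k\smallsetminus0$. Then $\Re\sum_{L_{k+1}\smallsetminus L_k}h<0$.
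\end{lem}
\begin{proof}
We have $|\sum_{L_{k+1}}h|=q^{1-k}|\sum_{L_{k+1}^\perp}\widehat h|\le q^k-q$, while $\sum_{L_k}h=q^k-1$.
\end{proof}

Let $\Pi=\ind_\bJ^G\Lambda$ be supercuspidal, with $\bJ$ open, compact modulo the centre, and transitive on $F^N\smallsetminus0$. Then $\Pi|_{P'}=\ind_{\bJ\cap P'}^{P'}\Lambda$. Hence, for every generic $\Pi'$,
\begin{equation}\label{mult}
\Hom_{\bJ\cap P'}(\Lambda,\Pi')\ \text{ is the line spanned by }\ T_{e_1}|_\Lambda .
\end{equation}
If moreover $\Hom_{U\cap\bJ}(\Lambda,\psi)\ne0$, then the functions in $\Lambda\subset\W(\Pi)$ are supported on $U\bJ$, and they do not all vanish at $1$ (see \cite[\S1.2]{PS08}).

\begin{prop}\label{zero}
If $\Pi\sim\Pi'$ have depth zero and $\Pi$ is supercuspidal, then $\Pi\simeq\Pi'$.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{small} and \eqref{def}, we may assume that $\Pi'$ is supercuspidal or irreducibly induced from two supercuspidal representations. Let $K=\GL_{2n}(\fo_F)$, with first congruence subgroup $K_1$. Then $\bJ=F^\times K$, and $\Lambda=\Pi^{K_1}$ is a cuspidal representation of $K/K_1$. The space $\Lambda'=\Pi'^{K_1}$ has a unique Whittaker line for $K/K_1$. It therefore contains the irreducible representation $\Lambda|_{K\cap P'}$.

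By \eqref{mult} and \eqref{equiv}, for each primitive $v\in\fo_F^{2n}$ the operator $T_v$ maps $\Lambda$ to $\Lambda'$, and this map depends only on $v$ modulo $\fp_F$. Let $W_0\in\Lambda$ be the Whittaker vector with $W_0(1)=1$, and let $W_0'=T_{e_1}W_0$. Choose $K$-invariant inner products for which $W_0$ and $W_0'$ are unit vectors. Then each $T_v$ is an isometry, and evaluation at $1$ is the inner product with $W_0$, respectively $W_0'$.

Put $T_0=0$ and $h(v)=(T_vW_0)(1)$ for $v\in\FF_q^{2n}$. Consider $\widehat T(w)=\sum_v\psi(wv)T_v$. The map $\widehat T(0)$ commutes with $\bJ$, so it vanishes. For $w\ne0$, the map $\widehat T(w)$ commutes with the stabilizer of $w$, which acts irreducibly on $\Lambda$. It is thus a multiple of an isometry, with norm independent of $w$. Parseval's formula shows that this norm is $q^n$.

The function $h$ is constant on $L_{n+1}\smallsetminus L_n$, by \eqref{equiv}. So \eqref{const} and Lemma~\ref{poisson} give $\Re h(e_{n+1})<0$. We now prove the opposite inequality.

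Embed $\GL_n(\fo_F)$ in the upper left corner of $K$. The Bessel functions $W_0,W_0'$ vanish on $K\cap P$ outside $UK_1$. Hence the translates of either one under $\GL_n(\fo_F)$ span an isometric copy of the Gelfand--Graev representation $\mathcal G$ of $\GL_n(\FF_q)$. Restriction to $\GL_n(\fo_F)$ is the orthogonal projection onto that copy. Thus $T_{e_{n+1}}$ induces an equivariant contraction $S$ of $\mathcal G$. It acts on each constituent $\sigma$ by a scalar $z_\sigma$ with $|z_\sigma|\le1$, and
\[h(e_{n+1})=\sum_\sigma z_\sigma\,\frac{\dim\sigma}{\dim\mathcal G}.\]

By Lemma~\ref{symbol}, the function $\res_nT_{e_{n+1}}W_0-\res_nW_0$ is orthogonal to every non-supercuspidal $\tau$ of rank $n$. By completeness, its restriction to $\nu=1$ lies in the supercuspidal part of $\cS_n$. So $(S-1)\mathcal G$ is cuspidal, that is, $z_\sigma=1$ for non-cuspidal $\sigma$. There are at most $(q^n-q)/n$ cuspidal $\sigma$, and each has $\dim\sigma/\dim\mathcal G=1/(q^n-1)$. Hence $\Re h(e_{n+1})>1-2/n\ge0$, a contradiction.
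\end{proof}

\begin{thm}\label{thmE2}
Let $\Pi$ be supercuspidal with $d=[E:F]<2n$. There is $\Pi'\not\simeq\Pi$ with $\Pi'\sim\Pi$ if and only if $d=n$.
\end{thm}
\begin{proof}
We use the following description from \cite[\S1 and \S6.3]{BH14}. Let $\alpha$ be an irreducible constituent of the parameter $\varphi$ of $\Pi$ on wild inertia. Its stabilizer is $W_T$ for a tame extension $T/F$, it extends to a representation $\rho$ of $W_T$, and $d=[T:F]\dim\alpha$. The map $\sigma\mapsto\varphi_\sigma=\Ind_{T/F}(\rho\otimes\sigma)$ is a bijection from semisimple tame representations of $W_T$ to parameters whose restriction to wild inertia is a sum of conjugates of $\alpha$. Write $\varphi=\varphi_\sigma$, with $\sigma$ irreducible of dimension $a=2n/d$.

Let $\sigma'$ be tame of dimension $a$, and put $\eta=\det\sigma'/\det\sigma$. For a parameter $\tau$, write $\rho\otimes\tau|_{W_T}=\tau^0\oplus Y$, with $\tau^0$ tame and $Y$ without tame constituents. By Deligne--Henniart \cite[Theorem 4.6]{DH81}, there is $c_Y\in T^\times$ such that $\gamma(s,D\otimes Y)=\det D(c_Y)$ for every tame virtual representation $D$ of dimension zero. Inductivity in degree zero gives
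\begin{equation}\label{DH}
\frac{\gamma(s,\varphi_{\sigma'}\otimes\tau)}{\gamma(s,\varphi_\sigma\otimes\tau)}=\frac{\gamma(s,\sigma'\otimes\tau^0)}{\gamma(s,\sigma\otimes\tau^0)}\,\eta(c_Y).
\end{equation}
If $\dim\tau<d$, then $\tau^0=0$. So for $d=n$, the choice $\sigma'=1\oplus\det\sigma$ gives the required $\Pi'$.

Now let $d<n$, and suppose that $\Pi'$ exists. Let $\varphi_1=\Ind_{T/F}\rho$, which has dimension $d$. Lemma~\ref{small} and Property~\ref{gam}(i) give $\varsigma(\Pi',\varphi_1)=\varsigma(\Pi,\varphi_1)$. By Property~\ref{gam}(iii), this number is $\varsigma(\varphi_1,\varphi_1)$, and so every member of the support of $\Pi'$ contains $\alpha$. Thus the parameter of $\Pi'$ is some $\varphi_{\sigma'}$.

We claim that $\eta=1$. If $d=1$, this follows from $\omega_\Pi=\omega_{\Pi'}$. If $d>1$, then \eqref{DH} gives $\eta(c_Y)=1$ whenever $\dim\tau<d$. By \eqref{DH} for the pair of characters $(1,\eta)$, the $d$-dimensional parameters $\varphi_1$ and $\varphi_\eta$ have the same $\gamma$-factors for these $\tau$. They are isomorphic by Property~\ref{gam}(ii), so $\eta=1$.

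Finally take $\tau=\varphi_\lambda^\vee$, with $\lambda$ tame of dimension less than $a/2$. Then $\dim\tau<n$ and $\tau^0=\lambda^\vee$. So $\sigma$ and $\sigma'$ have the same $\gamma$-factors for tame twists of dimension less than $a/2$. Since $\eta=1$, this also holds for all irreducible wild twists. As $a\ge3$, we conclude that $\sigma\simeq\sigma'$, by Property~\ref{gam}(ii) over $T$ if $a$ is odd and by Proposition~\ref{zero} over $T$ if $a$ is even. This is a contradiction.
\end{proof}

\section{Supercuspidal representations with $[E:F]=2n$}\label{max}
Suppose that $[E:F]=N$. After conjugation we may identify $F^N$ with $E$ so that $e_k=\beta^{k-1}$. Then $L_k$ consists of the polynomials in $\beta$ of degree less than $k$. The order $\fa$ is that of the lattice chain $(\fp_E^j)$, and we write $\fP$ for its radical. Let $\val$ be the valuation of $E$ with value group $\ZZ$. Let $k_E$ be the residue field, $f_E$ the residue degree, and $U_E^j=1+\fp_E^j$.

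\subsection{Key polynomials}\label{keypoly}
The following is a form of MacLane's construction \cite{M36}. It works for any $N\ge2$.

Let $\K=\bigoplus_j\K_j$, where $\K_j=\fp_E^j/\fp_E^{j+1}$, be the graded field of $E$. Its group $\K^\times$ of non-zero homogeneous elements is $E^\times/U_E^1$. The leading terms of the elements of $L_k$ span a graded subspace $A_k$ of dimension $k$ over $A_1=\gr F$. Clearly $A_iA_j\subset A_{i+j-1}$.

Put $d_0=1$. Suppose that $A_{d_i}$ is a graded field and $d_i<N$. Choose a monic polynomial $Q_i$ of degree $d_i$ such that the leading term $y_i$ of $Q_i(\beta)$ is not in $A_{d_i}$. This means that $a_i=\val Q_i(\beta)$ is as large as possible. Let $\delta_i\ge2$ be the degree of $y_i$ over $A_{d_i}$, and put $d_{i+1}=\delta_id_i$. Comparing dimensions gives
\begin{equation}\label{A}
A_{jd_i+k}=\bigoplus_{j'<j}A_{d_i}y_i^{j'}\oplus A_ky_i^j\qquad(0\le j<\delta_i,\ 0\le k\le d_i).
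\end{equation}
In particular $A_{d_{i+1}}=A_{d_i}[y_i]$ is again a graded field. We continue until $d_{l+1}=N$.

The products $\prod Q_i(\beta)^{j_i}$, with $0\le j_i<\delta_i$, have independent leading terms. So they form an \emph{orthogonal} basis of $E$: the valuation of a linear combination is the least valuation of its terms. The leading term of $Q_i(\beta)^{\delta_i}$ lies in $A_{d_{i+1}}$, so $a_{i+1}>\delta_ia_i$ for $i<l$.

For the last step we write
\[d=d_l,\qquad\delta=\delta_l,\qquad y=y_l,\qquad\K'=A_d,\qquad r=\sum_{i<l}(\delta_i-1)a_i-a_l .\]
Let $e\ZZ$ be the group of degrees of $\K'$, let $k'$ be its part of degree zero, and let $f=[k_E:k']$. Then $\delta=ef$. The integer $e$ divides $a_i$ for $i<l$ and is prime to $a_l$. Hence
\begin{equation}\label{coprime}
\gcd(r,e)=1 .
\end{equation}
Choose $\kappa_0\in\K'^\times$ of the same degree as $y^e$, and put $\bar y=y^e/\kappa_0$. Then $k_E=k'[\bar y]$. From now on $N=2n$.

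\begin{prop}\label{E3}
Condition {\rm(E3)} holds if and only if either $\delta=2$, or $f=2$ and $\bar y$ does not generate the cyclic group $k_E^\times/k'^\times$.
\end{prop}
\begin{proof}
Let $\Gamma\subset\K^\times$ be the subgroup generated by $A_n\cap\K^\times$. If $\delta=2$, then $A_n=\K'$ and $\Gamma\ne\K^\times$.

Let $\delta\ge3$. By \eqref{A}, $\Gamma$ is generated by $\K'^\times$, by $y$, and by the non-zero polynomials in $\bar y$ over $k'$ of degree less than $f/2$. So $\Gamma=\K^\times$ exactly when $\bar y$ and these polynomials generate $k_E^\times$. This settles the case $f=2$. If $f$ is odd, the polynomials form a subspace of dimension more than $f/2$, so every element of $k_E^\times$ is a quotient of two of them.

Let $f=2k\ge4$, and suppose that a character $\eta\ne1$ of $k_E^\times$ is trivial on these polynomials. Gauss sums show that Lemma~\ref{poisson}, over $k'$, applies to $h=\eta$. Hence $\sum\Re\eta(g(\bar y))<0$, the sum being over monic $g$ of degree $k$. But more than half of these $g$ are reducible, and each of those contributes $1$. This is a contradiction.
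\end{proof}

The next lemma is the analogue for the higher unit groups. Call an element of $E^\times$ a \emph{quotient} if it has the form $x'/x$ with $x,x'\in L_n$.

\begin{lem}\label{wild}
Let $\delta\ge3$ and $1\le t\le r$. Put $t'=t-1$ if $t\ge2$ and $r\ge3$, and $t'=t$ otherwise. If a character $\chi$ of $U_E^{t'}/U_E^{t+1}$ is trivial on all quotients in $U_E^{t'}$, then it is trivial on $U_E^t$.
\end{lem}
\begin{proof}
View $\chi|_{U_E^t}$ as an additive character of $\K_t$. Since $1+x'/x=(x+x')/x$, it kills every ratio of degree $t$ of homogeneous elements of $A_n$. By \eqref{A}, these ratios include the monomials $\kappa y^i$ with $\kappa\in\K'^\times$ and $|i|<\delta/2$. Any $\delta$ consecutive powers of $y$ form a basis of $\K$ over $\K'$. So we are done if $\delta$ is odd. Let $\delta=2k$, with $k\ge2$.

Suppose that $f\ge3$. Then $e<k$, so the elements $\kappa y^j/(y^e-\kappa_0)$, $0\le j<e$, are also ratios. Multiply all the listed ratios by $y^{k-1}(y^e-\kappa_0)$. The results span all polynomials in $y$ over $\K'$ of degree at most $2k-2+e$, and hence span $\K$. So the ratios of degree $t$ span $\K_t$.

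Suppose that $f\le2$, so that $e\in\{k,2k\}$. For either choice of sign, it remains to treat the monomials $\kappa y^{\pm k}$ of degree $t$. If there are any, then $k$ divides $t$. So $t\ge2$, and $t\ne r$ by \eqref{coprime}. Therefore $r\ge3$ and $t'=t-1$.

There is a monomial $\kappa_1y^i$ of degree $1$ with $0<|i|<k$, because the inverse of $a_l$ modulo $e$ is prime to $k$. Choose the sign $\pm$ to be that of $i$, and write
\[\kappa y^{\pm k}=(\kappa_1y^i)(\kappa_2y^{\pm k-i}).\]
Both factors, and also $1$, lie in $A_n$ if $i>0$, and in $y^{1-k}A_n$ if $i<0$. So there is a non-zero $x\in L_n$ such that the two factors lift to elements $a,b\in x^{-1}L_n$, of valuations $1$ and $t-1$. Then $1+b$ and $(1+a+b)/(1+a)$ are quotients in $U_E^{t-1}$. Their ratio is
\[\frac{(1+a)(1+b)}{1+a+b}\equiv1+ab\pmod{\fp_E^{t+1}} .\]
Hence $\chi$ kills $\kappa y^{\pm k}$.
\end{proof}

\subsection{The type and its tame twists}
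We recall from \cite[Chapters 3, 5 and 6]{BK93} that $\Pi=\ind_\bJ^G\Lambda$ with $\bJ=E^\times J^1$. The groups $U_E^1\subset H^1\subset J^1\subset1+\fP$ are such that $\bJ$ normalizes $J^1$, $H^1$ and the simple character $\theta$ of $H^1$. The restriction $\Lambda|_{J^1}$ is the unique irreducible representation of $J^1$ containing $\theta$. The irreducible representations of $G$ containing $\theta$ are the $\Pi_\eta=\ind_\bJ^G(\Lambda\otimes\eta)$, where $\eta$ is a character of $\bJ/J^1=\K^\times$. They are pairwise non-isomorphic.

Put $H^j=H^1\cap(1+\fP^j)$. An element of $\bJ$ that fixes a non-zero row or column lies in $J^1$, as one sees on leading terms. The next result is proved in Appendix~\ref{appB}.

\begin{prop}\label{krylov}
The critical exponent $k_0(\beta,\fa)$ equals $-r$, and $\theta=\psi$ on $U\cap H^1$.
\end{prop}

By the first assertion and \cite[(3.1.15)]{BK93},
\begin{equation}\label{J}
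J^1\subset U_E^1\,(1+\fP^{\lfloor(r+1)/2\rfloor}).
\end{equation}
By the second, $\psi$ and $\theta$ define a character of $(U\cap J^1)H^1$, and this character must occur in $\Lambda$. So there is $W_0\in\Lambda\subset\W(\Pi)$, supported on $U\bJ$, with $W_0(1)=1$.

\begin{lem}\label{tame}
We have $\Pi_\eta\sim\Pi$ if and only if $\eta$ is trivial on $L_n\smallsetminus0$. Moreover, there is a generic $\tau$ of rank $d$ with $\Sw(\Pi\times\tau)=-f_Ea_l$.
\end{lem}
\begin{proof}
Define $W_\eta\in\W(\Pi_\eta)$, supported on $U\bJ$, by $W_\eta(uj)=\eta(j)W_0(uj)$. If $uj\in G_v$, then $\eta(j)=\eta(v)^{-1}$. So $T_vW_0=\eta(v)W_\eta$ for the pair $(\Pi,\Pi_\eta)$. Also $\res_kW_\eta=\res_kW_0$. Put $\xi_u=m_u^{-1}\res_kW_0$. Lemma~\ref{symbol} gives
\[\gamma(s,\Pi\times\tau)=\eta(e_{k+1}+u)\,\gamma(s,\Pi_\eta\times\tau)\]
whenever $\xi_u$ is not orthogonal to $\overline\W(\tau)$.

For each $u$ there is such a $\tau$, by completeness. For each $\tau$ there is such a $u$, because the translates of the $\xi_u$ span the irreducible $P_{k+1}$-module $\cS_k$. This proves the first assertion. For the second, take $\eta=\nu^x$, $k=d$ and $e_{d+1}+u=Q_l(\beta)$.
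\end{proof}

\begin{thm}\label{thmE3}
If $\delta\ge3$ and $\Pi'\sim\Pi$, then $\Pi'\simeq\Pi_\eta$ for some $\eta$.
\end{thm}
\begin{proof}
Consider the operators $T_x$, $x\in E^\times$, of the pair $(\Pi,\Pi')$. Let $t\ge0$ be the least integer such that $H^{t+1}$ acts on $T_1\Lambda$ by $\theta$. It exists by smoothness. If $t=0$, then $\Pi'$ contains $\theta$ and we are done. Suppose that $t\ge1$, so that $\Pi'\not\simeq\Pi$.

\emph{Step 1.} Let $t'=t$, or let $t'=t-1$ provided that $t\ge2$ and $r\ge3$. We claim that there is a character $\chi$ of $U_E^{t'}/U_E^{t+1}$, non-trivial on $U_E^t$, such that
\begin{equation}\label{chi}
T_{xx'}W=\chi(x')\,T_xW\qquad(x\in E^\times,\ x'\in U_E^{t'},\ W\in\Lambda).
\end{equation}

For $j\in J^1$, let $j(1)\in U_E^1$ be the image of the vector $1\in E$. By \eqref{J}, $j$ agrees with multiplication by $j(1)$ modulo $\fP^{t+1-t'}$. Hence $(jh)(1)\equiv j(1)h(1)$ modulo $\fp_E^{t+1}$ for $h\in H^{t'}$. So $h\mapsto h(1)$ is a homomorphism of $H^{t'}$ onto $U_E^{t'}/U_E^{t+1}$, and it is invariant under conjugation by $\bJ\cap P'$. Its kernel is $U_E^{t+1}(H^{t'}\cap P')$, which acts on $T_1\Lambda$ by $\theta$.

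The $H^{t'}$-span of $T_1\Lambda$ is therefore a sum of eigenspaces for characters $h\mapsto\theta(h)\chi(h(1))$. Each eigenspace is stable under $\bJ\cap P'$. By \eqref{mult}, only one of them is non-zero. Now \eqref{chi} follows from \eqref{equiv}, and $\chi$ is non-trivial on $U_E^t$ by the choice of $t$.

\emph{Step 2.} Put $a=\sum_{i\le l}(\delta_i-1)a_i=r+\delta a_l$. We claim that
\[\Sw(\Pi\times\Pi'^\vee)=f_E(t-a).\]
Apply \eqref{FE} with $\Xi=\Pi'$ and $W=W_0$. Choose $W''$ with $\langle T_1W_0,W''\rangle\ne0$, and take $\widehat\Phi=\chi^{-1}1_{U_E^t}$. The integrand on the left is supported where $\nu=1$. By \eqref{pair}, \eqref{meas} and \eqref{chi}, the left side is a non-zero constant.

If $g=uj$ contributes to the right side, then the character $x\mapsto\psi({}^te_Njx)$ is trivial on $\fp_E^{t+1}$ but not on $\fp_E^t$. The row ${}^te_N$ takes the coefficient of the last vector of our orthogonal basis, and that vector has valuation $a$. So $\psi\circ{}^te_N$ is trivial on $\fp_E^{a+1}$ but not on $\fp_E^a$. Hence $j\fp_E^t=\fp_E^a$, and $\nu(g)=q^{f_E(t-a)}$. Thus $\gamma(s,\Pi\times\Pi'^\vee)$ is a constant times $q^{-sf_E(t-a)}$, as claimed.

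\emph{Step 3.} We show that $t\le r$. Let $\tau$ be as in Lemma~\ref{tame}. Its rank $d$ is less than $n$. Let $\tau_0$ be in the support of $\tau^\vee$, and let $\rho'$ be in that of $\Pi'$. By Lemma~\ref{small} and Theorem~\ref{thmE1}, $\Pi'$ is supercuspidal or satisfies (E1). In both cases
\[\varsigma(\rho',\tau_0)=\varsigma(\Pi',\tau_0)=\varsigma(\Pi,\tau_0).\]
Property~\ref{gam}(iii) now gives $\varsigma(\Pi,\rho')\le\varsigma(\Pi,\tau_0)$. Averaging over $\rho'$ and $\tau_0$, we get $\Sw(\Pi\times\Pi'^\vee)\le\delta\Sw(\Pi\times\tau)$. This says that $t-a\le-\delta a_l$, that is, $t\le r$.

\emph{Step 4.} Take $t'$ as in Lemma~\ref{wild}. By \eqref{const} and \eqref{chi}, $\chi$ is trivial on every quotient in $U_E^{t'}$. So $\chi$ is trivial on $U_E^t$, contrary to Step 1.
\end{proof}

\section{The proof}\label{proof}
\begin{proof}[Proof of Theorem~\ref{GL}]
By Lemma~\ref{small}, we may assume that $\Pi$ is supercuspidal or that its support consists of two representations of rank $n$. The second case is Theorem~\ref{thmE1}. The supercuspidal case with $[E:F]<2n$ is Theorem~\ref{thmE2}.

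Let $[E:F]=2n$. If (E3) holds, some $\eta\ne1$ is trivial on $L_n\smallsetminus0$, and $\Pi_\eta\sim\Pi$ by Lemma~\ref{tame}. If (E3) fails, then $\delta\ge3$ by Proposition~\ref{E3}. Any $\Pi'\sim\Pi$ is then some $\Pi_\eta$ by Theorem~\ref{thmE3}, and $\eta=1$ by Lemma~\ref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{GL}, $\pi_1$ and $\pi_2$ have the same lift. So their $\gamma$-factors also agree in rank $n$, and \cite[Theorems 1.1 and 1.2]{HKK} apply. When $p=2$, we use \cite{HL,Ha25} for $\SO(V)$ instead. The case of $\OO(V)$ then follows, because a $\mu$-generic representation of $\SO(V)$ induces to a representation with exactly one $\wt\mu$-generic constituent \cite[Lemma 2.3]{AG17}.
\end{proof}

\section{Applications}\label{appl}
In this section $F$ has characteristic zero, and $\omega$ is the unramified quadratic character of $F^\times$. Recall that for odd $p$ there is no self-dual supercuspidal representation of odd rank greater than $1$ \cite{Pr99}.

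\begin{prop}\label{odd}
Let $np$ be odd, and let $\Pi$ be a self-dual supercuspidal representation of $\GL_{2n}(F)$. Then $\Pi$ is exceptional if and only if its depth has denominator $n$. In that case there are exactly $(q+1)/2$ representations $\Pi'\sim\Pi$. All of them are self-dual and supercuspidal, with the parity of $\Pi$. Their central character is $\omega$ in the orthogonal case.
\end{prop}
\begin{proof}
We may assume that $\Pi$ has positive depth. By uniqueness of types \cite[(6.2.4)]{BK93}, some $g$ normalizing $\fa$ and $\bJ$ carries $\Lambda^\vee$ to $\Lambda$. Then $g\beta g^{-1}\equiv-\beta$ modulo $\fP^{1-\ell}$. So the minimal polynomial over $\gr F$ of the leading term $\bar\beta$ is an even polynomial. Its degree divides $[E:F]$, which excludes (E2).

If (E3) holds, then $\delta$ is even by Proposition~\ref{E3}, so $d$ is odd. But $d_1$ is the degree of $\bar\beta$, which is even. Hence $l=0$ and $\delta=2n$, and therefore $f=2$ and $e=n$. Thus the depth has denominator $n$.

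Conversely, suppose that the depth has denominator $n$. The degree of $\bar\beta$ is even and divisible by $n$, so it equals $2n$. Thus $[E:F]=2n$, $l=0$, $e=n$ and $f=2$, and we may take $y=\bar\beta$. The minimal polynomial of $\bar\beta$ is an even polynomial that is quadratic in $X^n$, so $\bar\beta^{2n}\in\gr F$. The group $\Gamma$ generated by $\bar\beta$ and $(\gr F)^\times$ therefore has index $(q+1)/2$ in $\K^\times$. By Theorem~\ref{thmE3} and Lemma~\ref{tame}, the $\Pi'\sim\Pi$ are the $\Pi_\eta$ with $\eta$ trivial on $\Gamma$.

Conjugation by $g$ induces the automorphism $\bar\beta\mapsto-\bar\beta$ of $\K$. This is non-trivial on $k_E$, so it acts by inversion on $k_E^\times/\FF_q^\times$ and on its quotient $\K^\times/\Gamma$. Hence $g$ carries $(\Lambda\otimes\eta)^\vee$ to $\Lambda\otimes\eta$, and $\Pi_\eta$ is self-dual.

It remains to see that the central character determines the parity. Since $f_E=2$, the parameter $\varphi$ of $\Pi_\eta$ is induced from a representation $\varphi_0$ over the unramified quadratic extension. As $\varphi_0$ has odd dimension $n$, it is not self-dual, so it is conjugate-self-dual. Its sign gives the parity of $\varphi$ \cite[\S3]{GGP12}. Twisting $\varphi$ by an unramified character of order $4$ reverses this sign and multiplies $\det\varphi$ by $\omega$. A symplectic parameter has trivial determinant. So $\det\varphi=\omega$ exactly when $\varphi$ is orthogonal.
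\end{proof}

\begin{proof}[Proof of Theorem~\ref{AS}]
By Proposition~\ref{odd} and the twist at the end of its proof, we only need one self-dual supercuspidal representation of depth $1/n$. Let $\beta^{2n}=u\varpi^{-2}$, with $u$ a non-square unit, and put $E_0=F[\beta^2]$. Then $H^1=J^1=1+\fP$ and $\theta(x)=\psi(\tr\beta(x-1))$. This character is trivial on $E_0^\times\cap H^1$, so it extends to a character $\Lambda$ of $\bJ$ that is trivial on $E_0^\times$. The non-trivial automorphism of $E/E_0$, viewed in $\GL_F(E)$, conjugates $\Lambda$ to $\Lambda^{-1}$. So $\ind_\bJ^G\Lambda$ is self-dual.
\end{proof}

These examples belong to the family of middle supercuspidal representations of \cite{LS25}.

\begin{proof}[Proof of Theorem~\ref{opt}]
If $\Pi$ is not exceptional, then $\pi$ is determined in rank $n-1$ by Theorem~\ref{main}.

(i) Let $\Pi$ be exceptional and $\pi$ not supercuspidal. By multiplicativity, $\pi$ is a constituent of the representation induced from a supercuspidal $\rho$ of a Levi subgroup $\GL_n(F)$. So $V$ is split, and (E1) holds for $\{\rho,\rho^\vee\}$. Replacing $\rho$ by $\rho\nu^y$ and using \eqref{def}, we see that $\pi$ is not determined in rank $n-1$.

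(ii) The support of $\Pi$ consists of self-dual representations, so (E1) cannot hold. The assertion follows from Proposition~\ref{odd} and \S\ref{lifts}.

(iii) Suppose that $V$ is not split and that $\Pi$ is exceptional. We check that $\Sw(\Pi)$ is even. In case (E1) it is $2\Sw(\rho_1)$, and in case (E2) it is $-2f_E\val\beta$. In case (E3) it is $-f_E\val\beta$. Here either $f=2$, or $\delta=e=2$ and the leading term of $\beta$ lies in $\K'$.

So the Artin conductor $\Sw(\Pi)+2n$ is even. By (i) and \S\ref{lifts}, the parameter of $\Pi$ is orthogonal with finite image. By \cite{Se71}, its conductor has the parity of the conductor of $\chi_V$, which is the parity of the valuation of $\disc(V)$. Hence rank $n-1$ suffices when this valuation is odd.

For the lower bounds we use a consequence of Property~\ref{gam}(iv). Two supercuspidal representations of rank $k$ with the same depth, of denominator $k$, have the same conductors for all twists of rank less than $k$. Apply this to $\rho$ and $\rho^\vee$, where $\rho$ has rank $k$ and depth $1/k$. Induce from $\rho\nu^y$ and let $y$ vary. With $k=n-1$ and the Levi subgroup $\GL_{n-1}\times\SO_2$, we see that rank $n-2$ never suffices. With $k=n$, we see that rank $n-1$ does not suffice if $V$ is split.

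There remains the case where $\disc(V)$ is represented by a non-square unit $u$. If $np$ is odd, then $\chi_V=\omega$, and we use Theorem~\ref{AS} and Proposition~\ref{odd}. Otherwise, we shall find irreducible orthogonal $n$-dimensional representations $\rho_1,\rho_2$ of $W_F$ such that
\[\Sw\rho_1=\Sw\rho_2\ \text{ is prime to }n,\qquad\det\rho_1\det\rho_2=\chi_V,\qquad\rho_2\not\simeq\rho_1\omega .\]
Then $\rho_1\oplus\rho_2$ and $\rho_1\omega\oplus\rho_2\omega$ are distinct, and by \eqref{def} their $\gamma$-factors agree in rank less than $n$. Both come from $\SO(V)$, with the same central character, by \S\ref{lifts}.

Let $n$ be even. Put $E_i=F(\varpi_i^{1/n})$, where $\varpi_1=\varpi$ and $\varpi_2=u\varpi$. These fields have the same discriminant exponent, which is congruent to $-1$ modulo $n$. Their discriminants differ by $u$ modulo squares. Characters of $E_i^\times$ trivial on $F(\varpi_i^{2/n})^\times$ exist with every positive even conductor. Take such characters $\chi_i$ with the same large conductor, congruent to $2$ modulo $n$. Then $\rho_i=\Ind_{E_i/F}\chi_i$ is orthogonal and has a single slope, of denominator $n$. So it is irreducible. The determinants are as required. They are distinct, so $\rho_2\not\simeq\rho_1\omega$.

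Let $n$ be odd and $p=2$. Put $E_1=F(\varpi^{1/n})$ and $k=2n\val_F(2)-1$. Let $\chi$ be a quadratic character of $E_1^\times$ with Swan conductor $k$. There are at least two quadratic characters $\chi'$ of $E_1^\times$ with smaller Swan conductor that restrict to $\chi_V$. One is $\chi_V\circ N_{E_1/F}$. Another is its product with a quadratic character of Swan conductor $1$ that is trivial on $F^\times$. Since $k$ is prime to $n$, the two representations $\Ind(\chi\chi')$ are irreducible and distinct. Take $\rho_1=\Ind\chi$, and let $\rho_2$ be one of the two that differs from $\rho_1\omega$.
\end{proof}

\appendix
\section{Vanishing of a twisted Jacquet module}\label{appA}
\begin{proof}[Proof of Lemma~\ref{flat}]
We may assume that the support of $\Pi$ consists of two representations of rank $n$. Identify $\mathcal N=\Hom(F^N/L,L)$ with a subgroup of $U$ through $x\mapsto1+x$. On it, $\psi$ has the form $x\mapsto\psi(b(xa))$ with non-zero $a\in F^N/L$ and $b\in L^*$.

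We claim that the $(\mathcal N,\psi)$-coinvariants of $\W(\Pi)/\W^w(\Pi)$ vanish for $0\ne w\in L^\perp$. By the theory of derivatives \cite{BZ77}, this quotient is filtered by representations of the stabilizer of $w$ that are compactly induced from a subgroup of the following kind. The subgroup stabilizes a flag
\[X=X_n\subset X_{n+1}\subset\dots\subset X_{N-1}=\ker w\]
and acts unipotently on $F^N/X$. The inducing representation is a supercuspidal representation of $\GL(X)$ times a generic character of the unipotent group of the flag in $F^N/X$. By the localization principle \cite[\S6]{BZ76}, it is enough to show, for each such flag, that the fibre has no coinvariants under its stabilizer in $\mathcal N$.

If $X=L$, then $\mathcal N$ acts trivially on the fibre, and we are done. Otherwise $Y=X\cap L$ is a proper subspace of $X$. It is non-zero, because $X+L\subset\ker w$. There are three cases.
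\begin{itemize}
\item Suppose that $b|_Y=0$. Then $\psi$ is trivial on $\Hom(F^N/L,Y)$. This group acts on the fibre through the unipotent radical $\Hom(X/Y,Y)$ in $\GL(X)$. So supercuspidality applies.
\item Suppose that $b|_Y\ne0$ and $a\notin(X+L)/L$. Then $\psi$ is non-trivial on $\Hom(F^N/(X+L),Y)$, which acts trivially on the fibre.
\item Suppose that $a\in(X+L)/L$. Then $\psi$ is trivial on $\Hom(F^N/(X+L),L)$. Let $i$ be least with $L\subset X_i$, so that $n<i<N$. Take $x$ of rank one that kills $X_i$ and maps $X_{i+1}$ onto a line in $L$ not contained in $X_{i-1}$. The multiples of $x$ act on the fibre by a non-trivial character.
\end{itemize}
This proves the claim. Its analogue for $\W_v(\Pi)$, $0\neq v\in L$, follows by applying $g\mapsto w_N{}^tg^{-1}w_N$.

Given $\xi\in\cS$, choose $W\in\W(\Pi)$ with $\res_{n-1}W=\xi$. Average $W$ against $\psi^{-1}$ over a compact open subgroup $\Omega\subset\mathcal N$. This does not change $\res_{n-1}W$, since $\GL_{n-1}(F)$ fixes $\psi|_{\mathcal N}$. By the claim, the average lies in $\W^w(\Pi)$ for large $\Omega$. By smoothness, the same $\Omega$ works for all nearby $w$, and so does any larger one. The same holds for $v$. We conclude by compactness of $\PP(L)$ and $\PP(L^\perp)$.
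\end{proof}

\section{Simple characters on the unipotent subgroup}\label{appB}
A statement like the second part of Proposition~\ref{krylov} appears in \cite[Lemma 2.10]{BH98}. Pa\v sk\=unas and Stevens \cite{PS08} point out a gap in its proof, so we do not use it. We keep the notation of \S\ref{keypoly}, with any $N\geq2$.

\begin{proof}[Proof of Proposition~\ref{krylov}]
By definition, $k_0(\beta,\fa)$ is the largest $k$ for which some $x\in\fa\smallsetminus(\fo_E+\fP)$ satisfies $[x,\beta]\in\fP^k$. Put $r_i=\sum_{j<i}(\delta_j-1)a_j-a_i$. Then
\[r_0\le\ell,\qquad r_{i+1}=r_i+\delta_ia_i-a_{i+1}<r_i,\qquad r_l=r.\]

Suppose that $[x,\beta]\in\fP^k$. We show by induction on $i$ that
\[[x,g(\beta)]\in\fP^{\val g(\beta)+r_i+k}\qquad\text{whenever }\deg g<d_{i+1}.\]
The estimate is preserved by products and by orthogonal sums, so it suffices to check it for $Q_i$. For $Q_0$ it is clear. We have $Q_{i+1}=Q_i^{\delta_i}+g$, with $\deg g<d_{i+1}$ and $\val g(\beta)=\delta_ia_i$. So $[x,Q_{i+1}(\beta)]$ lies in $\fP^{\delta_ia_i+r_i+k}=\fP^{a_{i+1}+r_{i+1}+k}$, as required.

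Take $k=1-r$ and $i=l$, and apply the commutators to the vector $1$. We find that $x-x(1)\in\fP$. Hence $k_0(\beta,\fa)\le-r$.

Next consider the orthogonal decomposition $E=\bigoplus_{j<\delta}L_dQ_l(\beta)^j$. Identify each summand with $F[X]/(Q_l)$, and let $\beta'$ act on it as multiplication by $X$. Let $g,g'$ be non-zero polynomials of degree less than $d$. Since $A_d$ is a graded field, $gg'$ and its remainder modulo $Q_l$ have the same leading term at $\beta$. So $g(\beta')$ shifts valuations by exactly $\val g(\beta)$. It follows that $F[\beta']$ is a field normalizing $\fa$, with graded field $\K'$ and key polynomials $Q_0,\dots,Q_{l-1}$.

The operator $\beta-\beta'$ sends $g(\beta)Q_l(\beta)^j$ to $cQ_l(\beta)^{j+1}$, where $c$ is the coefficient of $X^{d-1}$ in $g$. This $c$ is also the coefficient of $\prod_{i<l}Q_i^{\delta_i-1}$ in the orthogonal basis. Hence $\beta-\beta'\in\fP^{-r}$. The projection onto the first summand commutes with $\beta'$ and lies in $\fa\smallsetminus(\fo_E+\fP)$. Therefore $k_0(\beta,\fa)=-r$. In particular $r\ge1$.

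We prove the second assertion by induction on $N$, the case $N=1$ being trivial. Write $\psi_c(x)=\psi(\tr c(x-1))$. Since $\beta$ is a companion matrix, $\psi=\psi_\beta$ on $U$. Put $j=\lfloor r/2\rfloor+1$. We have $H^1=U_E^1H^j$, and $U$ fixes the vector $1$. So $U\cap H^1=U\cap H^j$. If $r=\ell$, then $\beta$ is minimal, and $\theta=\psi_\beta$ on $H^j$ by definition.

Let $r<\ell$. If $l\ge1$, then the first assertion for $\beta'$ and \cite[(1.4.13)]{BK93} give $k_0(\beta',\fa)=-r_{l-1}<-r$. If $l=0$, then $\beta'\in F$. In both cases $[\fa,\ell,r,\beta']$ is a simple stratum equivalent to $[\fa,\ell,r,\beta]$. By \cite[(3.1.9), (3.2.3), (3.2.5), (3.2.20)]{BK93}, we have $H^j=H^j(\beta',\fa)$, and on this group
\[\theta=\theta'\psi_{\beta-\beta'}\]
for a simple character $\theta'$ of $H^1(\beta',\fa)$.

Our summands are $F[\beta']$-lines that split the lattice chain. Therefore $H^1(\beta',\fa)$ has an Iwahori decomposition with respect to them. The character $\theta'$ is trivial on the unipotent factors and restricts to a simple character on each diagonal block; see \cite[\S10]{BH96} and \cite[Th\'eor\`eme 2.17]{SS08}. On each block, the flag $(L_k)$ induces the flag generated from one vector by the powers of $\beta'$. The induction hypothesis thus gives $\theta'=\psi_{\beta'}$ on $U\cap H^1(\beta',\fa)$. Hence $\theta=\psi_{\beta'}\psi_{\beta-\beta'}=\psi_\beta$ on $U\cap H^j$.
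\end{proof}

\end{document}
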